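\documentclass[reqno]{amsart}
\usepackage[margin=1.38in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\deff}[1]{\textbf{#1}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\countInt}{\mathfrak{I}}
\newcommand{\countSum}{\mathfrak{S}}
\DeclareMathOperator{\Exp}{E}
\DeclareMathOperator{\img}{img}
\DeclareMathOperator{\vol}{vol}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\makeatletter
\renewcommand\subparagraph{\@startsection{subparagraph}{5}%
  \z@{.5\linespacing\@plus.7\linespacing}{-.5em}%
  {\normalfont\bfseries}}
\makeatother

\title[Counting intervals via Fatou's lemma]{Counting intervals in
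  zero-dimensional persistence modules via Fatou's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Alonso and Kerber proved that, for a large random sample in $\bR^{d}$, the
  expected proportion of intervals among the indecomposable summands of the
  zero-dimensional density-Rips persistence module is asymptotically at least a
  constant $c(d)$, which lies between $1/4$ and $1/3$. Their proof combines a
  theory of rooted subsets with a limit theorem for mutual nearest neighbors.

  We give a short proof that needs neither. A triangular matrix splits off the
  intervals, and Fatou's lemma counts them. The argument also gives a better
  bound: $1/2$, in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Filtering a point cloud by both scale and density produces a persistence module
with two parameters. Such a module need not be a direct sum of
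intervals~\cite{CZ}, and its indecomposable summands can be complicated. In
homological dimension zero, however, experiments show that most summands are
intervals~\cite[Table~1]{AK}.

The main theorem of Alonso and Kerber~\cite[Theorem~5.1]{AK} explains part of
this observation. Sample $n$ independent points from an almost everywhere
continuous density on $\bR^{d}$, and filter them by that density. Among the
$\countSum_{n}$ indecomposable summands of the resulting zero-dimensional module,
let $\countInt_{n}$ be the number of intervals. The theorem states that
\begin{equation}\label{eq:AK}
  \liminf_{n\to\infty}\Exp\left[\frac{\countInt_{n}}{\countSum_{n}}\right]
  \geq c(d)\coloneqq\frac{b(d)}{2},
  \qquad b(d)\coloneqq\frac{\vol(B)}{\vol(B\cup B')},
\end{equation}
where $B$ and $B'$ are unit balls whose centers are at distance one. The constant
$c(d)$ equals $1/3$ for $d=1$, is about $0.31$ for $d=2$, and decreases to $1/4$.

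\subparagraph{Contributions.} We prove~\eqref{eq:AK} from first principles, with
$1/2$ in place of $c(d)$ (Theorem~\ref{thm:lower_bound}). Since $b(d)\leq 1$, this
contains the original theorem.

The simplification comes from changing what is counted. The proof in~\cite{AK}
finds one interval for each pair of \emph{mutual} nearest neighbors, and then
cites a theorem of Henze~\cite{Henze} for the frequency of these pairs. But
mutuality is not needed. Of any two points, one enters the filtration later, and
we get an interval as soon as the earlier point is a nearest neighbor of the later
one. This asks for a single ball to be empty. The two possible balls have the same
volume, so in the limit it does not matter which point is the later one. As we
only want a lower bound, Fatou's lemma takes care of the limit, and the integral
that remains is $\int_{0}^{\infty}e^{-v}\,dv$.

On the algebraic side, we split off all of these intervals at once by writing down
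two maps whose composite is triangular. This replaces the idempotents of
persistent sets, the iterated peeling, and the structure of nearest neighbor
graphs used in~\cite{AK}. A dimension count at one grade replaces multigraded
Betti numbers. Apart from Fatou's lemma, the only result we import is the
Krull--Schmidt theorem, which is already needed to define $\countInt_{n}$ and
$\countSum_{n}$.

\subparagraph{Related work.} The closest work is~\cite{AK}, whose results we
number as in the arXiv version. The observation that a point with an earlier
nearest neighbor gives an interval is theirs~\cite[Corollary~3.7 and
Lemma~3.9]{AK}, and so is the plan of comparing the number of such intervals with
the bound $\countSum_{n}\leq n$. The intervals in question are special cases of
the elder-rule staircodes of Cai, Kim, M\'emoli and Wang~\cite{CKMW}. Summands of
zero-dimensional modules were constructed explicitly before by Brodzki, Burfitt
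and Pirashvili~\cite{BBP}.

Conditioning on two points and rescaling by $n^{1/d}$ is the standard way to
compute nearest neighbor probabilities; see Schilling~\cite{Schilling} and
Henze~\cite{Henze}. Our contribution is to apply it to the one-sided event above.
We know of no earlier bound better than $c(d)$. In the opposite direction, Alonso,
Kerber and Skraba~\cite{AKS} show that, in several random models, some summand
fails to be an interval with probability tending to one.

\section{Preliminaries}

\subparagraph{Persistence modules and intervals.} Fix a field $K$. A
\deff{persistence module} over a finite poset $P$ is a functor from $P$ to finite
dimensional $K$-vector spaces, and morphisms are natural transformations. The
Krull--Schmidt theorem~\cite[\S19]{Lam} says that every such module is a finite
direct sum of indecomposable ones, uniquely up to order and isomorphism.

For a non-empty, connected, order-convex subset $R\subseteq P$, the
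\deff{interval module} $\cI(R)$ is $K$ on $R$ and zero elsewhere, with identity
maps between grades in $R$. Its endomorphisms are scalars, so it is
indecomposable.

\subparagraph{The density-Rips module.} An \deff{augmented metric space}
$(M,d_{M},g)$ is a finite metric space with a function $g\colon M\to\bR$. We write
$n=\abs{M}$ and assume $n\geq2$. Let
\[
  P\coloneqq\{d_{M}(x,y)\mid x,y\in M\}\times g(M),
\]
with the product order. For $p=(\varepsilon,\sigma)\in P$, the graph $\cG_{p}$ has
as vertices the points $x$ with $g(x)\leq\sigma$, and joins two of them when their
distance is at most $\varepsilon$. We write $[x]_{p}$ for the connected component
of a vertex $x$.

The \deff{density-Rips module} $F$ assigns to $p$ the vector space $F_{p}$ with
basis the components of $\cG_{p}$. For $p\leq q$, the map $F_{p}\to F_{q}$ sends
$[x]_{p}$ to $[x]_{q}$. This is the module denoted $\mathcal{L}S$ in~\cite{AK}.

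\section{Nearest neighbors and interval summands}

Fix an augmented metric space and a total order $\prec$ on $M$ along which $g$ is
non-decreasing. We say that $y$ is \deff{earlier} than $x$, and $x$ is
\deff{later} than $y$, if $y\prec x$. Let
$r(x)\coloneqq\min_{y\neq x}d_{M}(x,y)>0$.

\begin{definition}
  Let $A\subseteq M$ be the set of points $x$ that have an earlier nearest
  neighbor, that is, a point $\nu(x)\prec x$ with $d_{M}(x,\nu(x))=r(x)$. For each
  $x\in A$, we fix such a $\nu(x)$ and define the rectangle
  \[
    R_{x}\coloneqq\{(\varepsilon,\sigma)\in P\mid
    \varepsilon<r(x),\ \sigma\geq g(x)\}.
  \]
\end{definition}

The set $R_{x}$ is convex and has the least element $(0,g(x))$, so it supports an
interval module. At every grade in $R_{x}$, the point $x$ is an isolated vertex,
and $\nu(x)$ is also a vertex because $g(\nu(x))\leq g(x)$.

\begin{proposition}\label{prop:split}
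  The module $\bigoplus_{x\in A}\cI(R_{x})$ is isomorphic to a direct summand of
  $F$. In particular, at least $\abs{A}$ indecomposable summands of $F$ are
  intervals.
\end{proposition}
\begin{proof}
  For $x\in A$, define $\iota_{x}\colon\cI(R_{x})\to F$ and
  $\pi_{x}\colon F\to\cI(R_{x})$ to be zero outside $R_{x}$, and at $p\in R_{x}$ by
  \[
    \iota_{x}(1)=[x]_{p}-[\nu(x)]_{p},\qquad
    \pi_{x}(v)=\text{the coefficient of the component $\{x\}$ in $v$}.
  \]
  To see that these are morphisms, let $p\leq q$. For $\iota_{x}$, the only case
  to check is $p\in R_{x}$ and $q\notin R_{x}$. Then the scale at $q$ is at least
  $r(x)$, so $[x]_{q}-[\nu(x)]_{q}=0$, as required. For $\pi_{x}$, the only case
  to check is $q\in R_{x}$. Then a component of $\cG_{p}$ maps to $\{x\}$ exactly
  when it equals $\{x\}$, and this component exists exactly when $p\in R_{x}$.

  Together they give morphisms
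  \[
    \bigoplus_{x\in A}\cI(R_{x})\xrightarrow{\ \iota\ }F
    \xrightarrow{\ \pi\ }\bigoplus_{x\in A}\cI(R_{x}).
  \]
  At a grade in $R_{x}\cap R_{y}$ the vertex $y$ is isolated, so
  $\pi_{y}\iota_{x}(1)=\delta_{y,x}-\delta_{y,\nu(x)}$. Since $\nu(x)\prec x$, the
  matrix of $\pi\iota$ at every grade is triangular with ones on the diagonal.
  Hence $\pi\iota$ is an isomorphism, so $\iota$ is injective and
  $F=\img\iota\oplus\ker\pi$.
\end{proof}

\begin{lemma}\label{lem:count}
  The module $F$ has at most $n$ indecomposable summands.
\end{lemma}
\begin{proof}
  Let $\tau=\max g$. Graphs at scale zero have no edges, so for each
  $(\varepsilon,\sigma)\in P$ the structure maps
  \[
    F_{(\varepsilon,\sigma)}\twoheadleftarrow F_{(0,\sigma)}
    \hookrightarrow F_{(0,\tau)}\cong K^{n}
  \]
  are surjective and injective, as drawn. Direct summands inherit both properties,
  so a summand that vanishes at $(0,\tau)$ vanishes everywhere. Each non-zero
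  summand therefore takes up at least one of the $n$ dimensions of $F_{(0,\tau)}$.
\end{proof}

\section{A lower bound on the expected proportion of intervals}

We now take $M$ to be a random sample. The filtering function is arbitrary: the
choice $g=f$ gives the setting of~\cite[Theorem~5.1]{AK}, and $g=-f$ lets the
densest points enter first.

\begin{theorem}\label{thm:lower_bound}
  Let $X_{1},\dots,X_{n}$ be independent points in $\bR^{d}$ with a common density
  $f$ that is continuous almost everywhere, and let $g\colon\bR^{d}\to\bR$ be
  measurable. Let $F$ be the density-Rips module of $M=\{X_{1},\dots,X_{n}\}$ with
  the Euclidean metric and the function $g$. If $F$ has $\countSum_{n}$
  indecomposable summands, of which $\countInt_{n}$ are intervals, then
  \[
    \liminf_{n\to\infty}\Exp\left[\frac{\countInt_{n}}{\countSum_{n}}\right]
    \geq\frac12.
  \]
\end{theorem}

The points are almost surely distinct. Both counts are measurable, since they
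depend only on the order relations among the distances and among the values
$g(X_{i})$. We write $\mu$ for the law of $X_{1}$, $B(x,r)$ for a closed ball, and
$\omega$ for the volume of the unit ball.

\begin{proof}
  Order the sample by the values of $g$, breaking ties by index. Call an unordered
  pair of sample points \deff{good} if the earlier one is the unique nearest
  neighbor of the later one. The later points of the good pairs are distinct
  elements of $A$. So, if there are $N_{n}$ good pairs,
  Proposition~\ref{prop:split} and Lemma~\ref{lem:count} give
  $\countInt_{n}/\countSum_{n}\geq N_{n}/n$.

  Condition on $X_{i}=x$ and $X_{j}=y$. This determines which of the two is later,
  and the pair is good when the other $n-2$ points avoid the ball of radius
  $\abs{x-y}$ around that one. In either case, this has probability at least
  $(1-m(x,y))^{n-2}$, where
  \[
    m(x,y)\coloneqq\max\bigl\{\mu(B(x,\abs{x-y})),\ \mu(B(y,\abs{x-y}))\bigr\}.
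  \]
  Sum over the $\binom n2$ pairs and substitute $y=y_{n}\coloneqq x+n^{-1/d}z$, so
  that $dy=dz/n$:
  \begin{equation}\label{eq:integral}
    \frac{\Exp[N_{n}]}{n}\geq\frac{n-1}{2n}\int_{\bR^{d}}\int_{\bR^{d}}
    f(x)\,f(y_{n})\,\bigl(1-m(x,y_{n})\bigr)^{n-2}\,dz\,dx.
  \end{equation}

  Fix $z$ and a continuity point $x$ of $f$. Both balls in $m(x,y_{n})$ have
  volume $\omega\abs{z}^{d}/n$ and shrink to $x$. Therefore $f(y_{n})\to f(x)$ and
  $n\,m(x,y_{n})\to f(x)\,\omega\abs{z}^{d}$. The integrand is non-negative, so
  Fatou's lemma yields
  \[
    \liminf_{n\to\infty}\frac{\Exp[N_{n}]}{n}\geq
    \frac12\int_{\bR^{d}}f(x)\left(\int_{\bR^{d}}f(x)\,
    e^{-f(x)\,\omega\abs{z}^{d}}\,dz\right)dx.
  \]
  When $f(x)>0$, polar coordinates with $v=f(x)\,\omega\abs{z}^{d}$ turn the inner
  integral into $\int_{0}^{\infty}e^{-v}\,dv=1$. The right-hand side is thus
  $\frac12\int f=\frac12$.
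\end{proof}

\section{Discussion}

The proof is now complete. We close with two variations and a limitation of the
method.

\subparagraph{Arbitrary densities.} The continuity assumption can be dropped. By
the Lebesgue differentiation theorem~\cite[Theorem~3.20]{Folland}, for almost
every $x$ the functions $z\mapsto f(x+n^{-1/d}z)$ converge to the constant $f(x)$
in $L^{1}$ on bounded sets. For such an $x$, we still have
$n\,m(x,y_{n})\to f(x)\,\omega\abs{z}^{d}$ for every $z$. Since
$0\leq(1-m)^{n-2}\leq1$, it follows for each $L>0$ that
\[
  \int_{\abs{z}\leq L}f(y_{n})\bigl(1-m(x,y_{n})\bigr)^{n-2}\,dz\longrightarrow
  \int_{\abs{z}\leq L}f(x)\,e^{-f(x)\,\omega\abs{z}^{d}}\,dz.
\]
If $f(x)>0$, the right-hand side tends to $1$ as $L\to\infty$. Applying Fatou's
lemma to~\eqref{eq:integral} in the variable $x$ alone again gives $1/2$.

\subparagraph{Estimated densities.} If $g$ depends measurably on the whole sample,
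as a kernel density estimate does, then two points no longer determine their own
order, and we do not claim the bound $1/2$. The argument of~\cite{AK} still gives
$c(d)$ in this case, and so does ours. A pair is good for every order if the other
points avoid \emph{both} balls, so~\eqref{eq:integral} holds with $m$ replaced by
the measure of their union. The union has volume $\omega\abs{z}^{d}/(b(d)\,n)$, so
the inner integral becomes $b(d)$ and the bound becomes $b(d)/2=c(d)$.

\subparagraph{Beyond nearest neighbors.} In the setting of
Theorem~\ref{thm:lower_bound}, the proof gives $\liminf\Exp\abs{A}/n\geq1/2$. It
gives the same bound for the set $A'$ defined by the reversed order. Nearest
neighbors are almost surely unique, so $A$ and $A'$ partition the sample, and
hence $\Exp\abs{A}/n\to1/2$. The rectangles of Proposition~\ref{prop:split} thus
number $n/2+o(n)$ on average, while every experiment in~\cite[Table~1]{AK} finds
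at least $0.7\,n$ intervals. Accounting for the remaining ones will take more than
nearest neighbors, and the general rooted subsets of~\cite{AK} are a natural place
to start.

\end{document}
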